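# Mod 2 Galois Representations of Dimension at most Four

Claude

*Autonomous unpublished manuscript*

### Abstract

We prove that a continuous representation of $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ over $\overline{\mathbb F}_2$, of dimension at most four and unramified outside 2, has trivial semisimplification. In dimension two this is a theorem of Tate. In dimensions three and four it was known under the GRH; our proof is unconditional. For totally real representations we obtain the same conclusion in dimension at most six, and its mod 3 analogue in dimension at most four.

## 1 Introduction.

In a letter of 1973, Tate [15] settled the first case of what became Serre's modularity conjecture.

**Theorem 1.1 (Tate)** *A continuous representation $\rho:G_{\mathbb Q}\to \mathrm{GL}_2(\overline{\mathbb F}_2)$ unramified outside 2 has trivial semisimplification.*

Let $L$ be the field cut out by $\rho$. Wild inertia at 2 acts through an elementary abelian group, so local class field theory bounds the root discriminant of $L$ from above. Lower bounds for discriminants then bound $[L:\mathbb Q]$, and the few groups that remain can be excluded directly. The theorem later served as a base case for the induction of Khare and Wintenberger [9].

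The statement cannot hold in every dimension. Harbater [7] found a Galois extension of degree 272 unramified outside 2, and Dembélé [3] found a non-solvable one. The question is how far it persists, and the first cases to decide are $\mathrm{GL}_3$, $\mathrm{GSp}_4$ and $\mathrm{GL}_4$. Moon [10, 11] extended Tate's bound to all dimensions and treated dimension at most four when $L$ is totally real. Jones [8] used bounds depending on the structure of the Galois group to exclude several infinite families of simple groups. Recently Ghitza and Yamauchi [6, Theorem A] proved, assuming the GRH, that there is no irreducible representation of dimension 2, 3 or 4. They also gave unconditional restrictions on the image in the symplectic case. In this paper we remove the GRH from their theorem in dimension at most four.

Moon's approach is to filter wild inertia by subgroups with elementary abelian quotients, and to apply Tate's estimate at each step. In dimension four there are two steps, and the resulting bound on the root discriminant is 32. The asymptotic lower bound of Odlyzko, Poitou and Serre is $44.76\ldots$ under the GRH, but only $22.38\ldots$ without it. The difficulty is that the field between the two steps can be arbitrarily large, because the field of coefficients of $\rho$ can be.

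We avoid this by using the fact that inertia has cohomological dimension one. For such a group, an element that acts trivially in all unipotent representations of a given dimension over $\mathbb F_p$ also acts trivially in those over $\overline{\mathbb F}_p$. This is a form of the description of the Zassenhaus filtration by unipotent representations, for which see Efrat [4]; we include the short proof. Once the coefficients are in $\mathbb F_2$, the intermediate field can be taken to be at most biquadratic, and the bound drops to $2^{17/4}<19.03$. Abrashkin [1] has obtained much finer information on the ramification of quotients of nilpotency class less than $p$, but we need class three with $p=2$.

### 1.1 Notation.

Write $G_F$ for the absolute Galois group of a field $F$. All representations are continuous, so those over $\overline{\mathbb F}_p$ have finite image. The phrase "unramified outside $p$" allows ramification at infinity. A representation of $G_{\mathbb Q}$ is *totally real* if complex conjugation acts trivially. The root discriminant of a number field $L$ is $\delta_L$.

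Let $K$ be the completion of the maximal unramified extension of $\mathbb Q_p$. We identify $I=G_K$ with the inertia subgroup of $G_{\mathbb Q_p}$, and write $I^u$ for its ramification subgroups in the upper numbering [13, IV]. The letter $T$ denotes a finite tame extension of $K$, so that $I^u\subseteq G_T$ for $u>0$. Put
$$T_0=K(\zeta_p),\qquad \kappa=\frac{p}{p-1}.$$
Finally, $U_n$ is the group of upper triangular unipotent $n\times n$ matrices over $\mathbb F_p$.

## 2 Local Considerations.

### 2.1 Preliminaries.

Let $M/K$ be an extension of degree $e$. It is totally ramified, and its residue field is algebraically closed. We use three standard facts.

1. The ramification break of a cyclic extension of $M$ of degree $p$ is an integer, at most $\kappa e$ ([13, IV §2], [5, III §2]).
2. If $\zeta_p\in M$ and the extension is generated by the $p$-th root of a unit, then its break is less than $\kappa e$ ([5, III §2]).
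3. The group $G_M$ has cohomological dimension at most one. Hence a homomorphism from $G_M$ to a finite $p$-group $P$ lifts along any surjection onto $P$ from a pro-$p$ group ([14, II §3.3 and I §3.4]).

The following lemma is Tate's estimate in a convenient form.

**Lemma 2.1** *Let $H\subseteq I$ be an open subgroup, and put*
$$d(H)=\int_0^\infty\left(1-\frac{1}{[I^t:I^t\cap H]}\right)dt .$$
*Every continuous homomorphism $\chi:H\to\mathbb F_p$ vanishes on $I^u\cap H$ for $u>\kappa+d(H)$.*

**Proof.** Let $M$ be the fixed field of $H$, and let $e=[M:K]$. Choose a finite Galois extension $E/K$ containing the fixed field of $\ker\chi$. Put $\Gamma=\mathrm{Gal}(E/K)$ and $\Delta=\mathrm{Gal}(E/M)$.

The lower numbering is compatible with subgroups, so $\Gamma^u\cap\Delta=\Delta^w$, where $w=\varphi_{E/M}(\psi_{E/K}(u))$. Differentiating the two Herbrand functions gives
$$w=e\int_0^u\frac{dt}{[\Gamma^t:\Gamma^t\cap\Delta]}\ \ge\ e\,(u-d(H))\ >\ \kappa e .$$
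By fact 1, $\chi$ vanishes on $\Delta^w$. $\square$

### 2.2 Results.

We shall prove two global theorems.

**Theorem 2.1** *Let $\rho:G_{\mathbb Q}\to\mathrm{GL}_n(\overline{\mathbb F}_2)$ be unramified outside 2. If $n\le4$, then the image of $\rho$ is a 2-group; equivalently, $\rho$ has trivial semisimplification. The same holds for every $n$ if $\rho|_{G_{\mathbb Q_2}}$ has at most three composition factors.*

**Theorem 2.2** *Let $\rho:G_{\mathbb Q}\to\mathrm{GL}_n(\overline{\mathbb F}_p)$ be totally real and unramified outside $p$. Suppose that $p=2$ and $n\le6$, or that $p=3$ and $n\le4$. Then the image of $\rho$ is a cyclic $p$-group.*

Thus parts (a) and (b) of [6, Theorem A] hold unconditionally, as does part (c) in dimensions 5 and 6. So does [6, Corollary F]: the semisimple mod 2 representation attached to a cuspidal Siegel eigenform of degree two, unramified outside 2, is trivial. There is also a consequence in characteristic zero.

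**Corollary 2.1** *Let $\rho:G_{\mathbb Q}\to\mathrm{GL}_n(\overline{\mathbb Q}_2)$ be unramified outside 2, with $n\le4$. The image of $\rho$ is a pro-2 group, topologically generated by a complex conjugation and a Frobenius element at 3. It equals the image of inertia at 2. In particular, if $\rho$ is irreducible then so is its restriction to inertia at 2.*

**Proof.** Choose a stable lattice over a finite extension of $\mathbb Q_2$. The kernel of reduction is a pro-2 group, and the residual image is a 2-group by Theorem 2.1. So the image is a pro-2 group. Its Frattini quotient is a quotient of $\mathrm{Gal}(\mathbb Q(\zeta_8)/\mathbb Q)$. The latter group is generated by $-1$ and $3$, and is equal to its inertia subgroup at 2. $\square$

Both theorems rest on a local bound, whose proof occupies the rest of this section.

**Theorem 2.3** *Let $V$ be a finite dimensional representation of $G_{\mathbb Q_p}$ over $\overline{\mathbb F}_p$. Then $I^u$ acts trivially on $V$ for all $u>c$, where:*

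(i) *$c=13/4$, if $p=2$ and $V$ has dimension at most 4 or has at most three composition factors;*

(ii) *$c=37/8$, if $p=2$ and $\dim V\le6$;*

(iii) *$c=49/18$, if $p=3$ and $\dim V\le4$.*

### 2.3 Reduction to Coefficients in $\mathbb F_p$.

Let $c_n(T)$ be the least $c\in[0,\infty]$ such that every homomorphism $G_T\to U_n$ is trivial on $I^u$ for all $u>c$. Then $c_1(T)=0$, and $c_n(T)$ is non-decreasing in $n$.

**Lemma 2.2** *Let $V$ be a finite dimensional representation of $G_T$ over $\overline{\mathbb F}_p$. Suppose it has a stable filtration $0=V_0\subseteq\dots\subseteq V_r=V$ with trivial action on each $V_j/V_{j-1}$. Then $I^u$ acts trivially on $V$ for $u>c_r(T)$.*

**Proof.** The image $P$ of $G_T$ is a finite $p$-group. Choose a surjection $\Phi\to P$, where $\Phi$ is the free pro-$p$ group on $x_1,\dots,x_s$. By fact 3, the map $G_T\to P$ lifts to a homomorphism $\lambda:G_T\to\Phi$.

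The completed group ring $\mathbb F_p[[\Phi]]$ is the ring of non-commuting power series in the variables $X_i=x_i-1$ ([14, I §1.5]). Fix a monomial $X_{i_1}\cdots X_{i_m}$ with $1\le m<r$. Write $E_{k,l}$ for the elementary matrices. The substitution
$$X_i\longmapsto\sum_{k\,:\,i_k=i}E_{k,k+1}$$
defines a homomorphism $\Phi\to U_{m+1}$. The $(1,m+1)$ entry of the image of an element of $\Phi$ is the coefficient of $X_{i_1}\cdots X_{i_m}$ in that element.

Now let $g\in I^u$ with $u>c_r(T)$. Composing these homomorphisms with $\lambda$ shows that $\lambda(g)-1$ has no terms of degree less than $r$. Each $X_i$ maps $V_j$ into $V_{j-1}$. Hence $\lambda(g)-1$ annihilates $V$. $\square$

### 2.4 Unipotent Representations over $\mathbb F_p$.

Fix $T$ and abbreviate $c_j(T)$ to $c_j$. For an integer $a\ge1$ and a real number $t>0$, put
$$m_a(t)=\#\{\,j:\ 2\le j\le a,\ \ t\le c_j\,\}.$$

**Lemma 2.3** *If $n=a+b$ with $a,b\ge1$, then*
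$$c_n\le\max\left(c_{n-1},\ \ \kappa+\int_0^\infty\bigl(1-p^{-m_a(t)-m_b(t)}\bigr)\,dt\right).$$

**Proof.** Let $\sigma:G_T\to U_n$ be a homomorphism, with entries $\sigma_{ij}$. For $i<j$, the entry $\sigma_{ij}$ belongs to a diagonal block of size $j-i+1$. It therefore vanishes on $I^t$ for $t>c_{j-i+1}$. Define
$$H=\{g\in G_T:\ \sigma_{1j}(g)=0\text{ for }1<j\le a,\quad \sigma_{jn}(g)=0\text{ for }a<j<n\}.$$
This is an open subgroup. Indeed, it is the joint stabilizer of the first basis row vector for the upper $a\times a$ block and of the last basis column vector for the lower $b\times b$ block. For $g,h\in H$, every term of the sum in
$$\sigma_{1n}(gh)=\sigma_{1n}(g)+\sigma_{1n}(h)+\sum_{1<j<n}\sigma_{1j}(g)\sigma_{jn}(h)$$
is zero. So $\sigma_{1n}$ restricts to a homomorphism $H\to\mathbb F_p$.

If $u>c_{n-1}$, then all entries above the diagonal other than $\sigma_{1n}$ vanish on $I^u$, and in particular $I^u\subseteq H$. By Lemma 2.1,
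$$\sigma(I^u)=1\qquad\text{for }u>\max\bigl(c_{n-1},\ \kappa+d(H)\bigr).\tag{1}$$

It remains to estimate $d(H)$. A coset $gH$ in $G_T$ is determined by the values $\sigma_{1j}(g^{-1})$ for $1<j\le a$ together with the values $\sigma_{jn}(g)$ for $a<j<n$. As $g$ runs over $I^t$, at most $m_a(t)+m_b(t)$ of these functions are not identically zero. Since they take values in $\mathbb F_p$,
$$[I^t:I^t\cap H]\le p^{m_a(t)+m_b(t)}.\qquad\square$$

Taking $(a,b)=(1,1)$ and then $(2,1)$ gives, for every $p$ and $T$,
$$c_2\le\kappa,\qquad c_3\le\kappa+\kappa\left(1-\frac1p\right)=\kappa+1.\tag{2}$$
For $p=2$ these bounds are $2$ and $3$. Continuing with $(a,b)=(2,2),(3,2),(3,3)$, we find
$$c_4\le2+2\cdot\frac34=\frac72,\qquad c_5\le2+2\cdot\frac78+\frac12=\frac{17}4,\qquad c_6\le2+2\cdot\frac{15}{16}+\frac34=\frac{37}8.\tag{3}$$

The bound on $c_4$ leads to the root discriminant $2^{9/2}=22.62\ldots$, which is just too large for Theorem 2.1. Over $T_0$ it can be improved.

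**Lemma 2.4** $\displaystyle c_4(T_0)\le\kappa+1+\frac1p-\frac1{p^2}.$

**Proof.** By Kummer theory, $\mathrm{Hom}(G_{T_0},\mathbb F_p)\cong T_0^\times/T_0^{\times p}$. The classes of units form a subgroup of index $p$. As $[T_0:K]=p-1$, facts 1 and 2 show that the characters in this subgroup have break at most $p-1$ over $T_0$. Since $I^t=G_{T_0}^{(p-1)t}$ for $t>0$, they vanish on $I^t$ for $t>1$. Consequently, for $t>1$, the restrictions to $I^t$ of all homomorphisms $G_{T_0}\to\mathbb F_p$ span a space of dimension at most one.

Take $a=b=2$ in the proof of Lemma 2.3, so that $H=\ker\sigma_{12}\cap\ker\sigma_{34}$. The index $[I^t:I^t\cap H]$ is at most $p^2$ for $0<t\le1$, at most $p$ for $1<t\le\kappa$, and equal to 1 for $t>\kappa$. Thus
$$d(H)\le\left(1-\frac1{p^2}\right)+(\kappa-1)\left(1-\frac1p\right)=1+\frac1p-\frac1{p^2}.$$
The lemma follows from (1) and (2). $\square$

### 2.5 Proof of Theorem 2.3.

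Let $r$ be the number of composition factors of $V$. Wild inertia is a normal pro-$p$ subgroup of $G_{\mathbb Q_p}$, so it acts trivially on each of them. Hence some $G_T$ acts trivially on all of them. By Lemma 2.2, $I^u$ acts trivially on $V$ for $u>c_r(T)$. Part (ii) now follows from (3).

If $r\le3$, then (2) gives $c_r(T)\le3<13/4$ for $p=2$, and $c_r(T)\le5/2<49/18$ for $p=3$.

The only case left in (i) and (iii) is $r=\dim V=4$. Here the composition factors are characters of $G_{\mathbb Q_p}$ of order prime to $p$. By local class field theory, inertia acts on them through $(\mathbb Z/p\mathbb Z)^\times=\mathrm{Gal}(T_0/K)$. We may therefore take $T=T_0$. The bound of Lemma 2.4 is $13/4$ for $p=2$ and $49/18$ for $p=3$. $\square$

## 3 Number Fields Unramified outside $p$.

We use the following unconditional bounds of Odlyzko, Poitou and Serre, in the explicit form given in [12].

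**Theorem 3.1** *Let $L$ be a number field of degree $N$, and let $\gamma$ be Euler's constant. If $L$ is totally imaginary, then*
$$\log\delta_L\ge\gamma+\log4\pi-6.860404\,N^{-2/3}.$$
*If $L$ is totally real, then*
$$\log\delta_L\ge1+\gamma+\log4\pi-8.317302\,N^{-2/3}.$$

For $N\ge2$ the second bound is the larger one. After rounding, every non-trivial Galois extension $L/\mathbb Q$ satisfies
$$\log\delta_L>3.108-6.861\,N^{-2/3},\tag{4}$$
and every totally real one satisfies
$$\log\delta_L>4.108-8.318\,N^{-2/3}.\tag{5}$$

Suppose now that $L/\mathbb Q$ is Galois with group $G$, that it is unramified outside $p$, and that $I^u$ acts trivially on $L$ for $u>c$. Let $p^k$ be the order of a Sylow $p$-subgroup of $G$, and let $G^u$ be the image of $I^u$. For $u>0$, $G^u$ is a $p$-group. The formula for the different [13, IV §1], written in the upper numbering, gives
$$\frac{\log\delta_L}{\log p}=1-\frac1{|G^0|}+\int_0^\infty\left(1-\frac1{|G^u|}\right)du\ <\ 1+c\,(1-p^{-k}).\tag{6}$$

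Comparing (6) with (4) in the first row below, and with (5) in the other two, we obtain upper bounds for $|G|$. Blank entries are not needed.

| Case | $k\le1$ | $k\le2$ | $k\le3$ | $k\le4$ | any $k$ |
|---|---|---|---|---|---|
| (i) $p=2$, $c=13/4$ | | 29 | 60 | 107 | 275 |
| (ii) $p=2$, $c=37/8$, $L$ real | | | 50 | | 251 |
| (iii) $p=3$, $c=49/18$, $L$ real | 23 | 115 | 515 | 1830 | 9400 |

For example, the last entry in the first row comes from
$$|G|<\left(\frac{6.861}{3.108-\frac{17}4\log2}\right)^{3/2}<276.$$

By Theorem 2.3, the fields cut out by the representations in Theorems 2.1 and 2.2 fall under these three cases. We shall show that in each case $G$ is a $p$-group.

Assume that it is not. The hypotheses on $L$ pass to Galois subfields, so we may assume that every proper quotient of $G$ is a $p$-group.

**Lemma 3.1** *The group $G$ has a unique minimal normal subgroup $A$, and $Q=G/A$ is a $p$-group. One of the following holds.*

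(a) *$A$ is elementary abelian of order prime to $p$, and $Q$ acts faithfully and irreducibly on $A$.*

(b) *$A$ is a product of non-abelian simple groups, permuted transitively by $Q$, and $G\subseteq\mathrm{Aut}(A)$.*

**Proof.** If there were two minimal normal subgroups, $G$ would embed in a product of two $p$-groups. So $A$ is unique. The quotient $Q$ is a $p$-group by assumption, and hence $A$ is not.

Let $C$ be the centralizer of $A$. If $A$ is abelian, it is elementary abelian of order prime to $p$, and it is irreducible by minimality. It is a central Hall subgroup of $C$, so $C=A\times P$ with $P$ a $p$-group. Then $P$ is normal in $G$, and so $P=1$ by the uniqueness of $A$.

If $A$ is non-abelian, it is a product of conjugate simple groups. The normal subgroup $C$ meets it trivially, so $C=1$. $\square$

**Lemma 3.2** *Suppose that $A$ is abelian, and let $F$ be its fixed field. Put $m=32$ if $p=2$, and $m=27$ if $p=3$. Then $F\not\subseteq\mathbb Q(\zeta_m)$.*

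**Proof.** Suppose otherwise. Then $L(\zeta_m)/\mathbb Q(\zeta_m)$ is abelian, of degree prime to $p$, and unramified outside $p$.

The field $\mathbb Q(\zeta_m)$ has class number one [16, Theorem 11.1]. It has a single prime above $p$, with residue field $\mathbb F_p$, and the unit $-1$ generates $\mathbb F_p^\times$. By class field theory it has no non-trivial extension of this kind. Hence $L\subseteq\mathbb Q(\zeta_m)$.

For $p=2$ this makes $G$ a 2-group. For $p=3$ the field $L$ is real, so its degree divides 9. Both conclusions contradict our assumption. $\square$

### 3.1 Proof of Theorem 2.1.

We are in case (i), so $|G|\le275$.

Suppose first that $A$ is non-abelian. The non-abelian simple groups of order at most 275 are $A_5$ and $\mathrm{PSL}_2(\mathbb F_7)$. By Lemma 3.1, $G$ is one of $A_5$, $S_5$ and $\mathrm{PSL}_2(\mathbb F_7)$. Each of these has $k\le3$, so the table gives $|G|\le60$. Thus $G=A_5$. But then $k=2$ and $|G|\le29$, a contradiction.

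Suppose next that $A$ is abelian, so that $|Q|=2^k$. Assume that $k\ge3$. The groups of order 3, 5 and 7 have no group of automorphisms of order divisible by 8. As $Q$ acts faithfully, $|A|\ge9$, and so $|G|\ge9\cdot2^k$. This is at least $288$ if $k\ge5$, at least $144$ if $k=4$, and at least $72$ if $k=3$. Each of these contradicts the table.

Hence $|Q|\le4$. The fixed field $F$ of $A$ is therefore abelian, of degree dividing 4, and unramified outside 2. By the Kronecker–Weber theorem it lies in $\mathbb Q(\zeta_{16})$. This contradicts Lemma 3.2, and Theorem 2.1 is proved. $\square$

## 4 The Totally Real Case.

We now treat cases (ii) and (iii). Consider a totally real Galois $p$-extension of $\mathbb Q$ unramified outside $p$. By the Kronecker–Weber theorem, its maximal abelian subextension lies in the cyclotomic $\mathbb Z_p$-extension. A $p$-group with cyclic abelianization is cyclic, so the whole extension lies there. This has two consequences. To prove Theorem 2.2 it suffices to show that $G$ is a $p$-group. Moreover, in a minimal counterexample, $Q$ is cyclic and the fixed field $F$ of $A$ is a layer of the cyclotomic $\mathbb Z_p$-extension.

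### 4.1 $A$ Abelian.

The fixed space in $A$ of a non-trivial subgroup of $Q$ is a proper submodule, and so is zero. Thus $Q$ acts freely on $A\setminus\{0\}$, and
$$|G|>|Q|^2=p^{2k}.$$

For $p=2$ we have $16^2>251$. Hence $|Q|\le8$ and $F\subseteq\mathbb Q(\zeta_{32})$.

For $p=3$ we have $243^2>9400$, $81^2>1830$ and $27^2>515$. Hence $|Q|\le9$ and $F\subseteq\mathbb Q(\zeta_{27})$.

In both cases Lemma 3.2 gives a contradiction.

### 4.2 $A$ Non-Abelian.

If $p=2$, then $|G|\le251$. As before, $G$ is $A_5$, $S_5$ or $\mathrm{PSL}_2(\mathbb F_7)$. So $k\le3$ and $|G|\le50$, which is impossible.

Let $p=3$. The number of simple factors of $A$ is a power of 3, and $60^3>9400$. So $A$ is simple. The non-abelian simple groups of order at most 9400 are [2]
$$A_5,\quad A_6,\quad A_7,\quad M_{11},\quad \mathrm{PSL}_3(\mathbb F_3),\quad \mathrm{PSU}_3(\mathbb F_3),$$
and $\mathrm{PSL}_2(\mathbb F_q)$ for $q=7,8,11,13,16,17,19,23,25$. None of them has an automorphism group of order divisible by 81. Hence $k\le3$ and $|G|\le515$.

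As $G/A$ is a 3-group, $G$ is one of $A_5$, $\mathrm{PSL}_2(\mathbb F_7)$, $A_6$ and $\mathrm{PSL}_2(\mathbb F_8)$. All of these have $k\le2$, so $|G|\le115$ and $G=A_5$. Then $k=1$ and $|G|\le23$. This contradiction completes the proof of Theorem 2.2. $\square$

**Remark.** For $p=2$, four is the largest dimension in which a bound on the last ramification break suffices for this argument. The group $U_5$ contains an element of order 8, and the cyclic extension of $\mathbb Q_2$ generated by $\zeta_{32}+\zeta_{32}^{-1}$ has last break 4. In dimension five one must therefore take $c\ge4$, and the limit $2^{1+c}$ in (6) is at least 32. We also do not remove the GRH from the totally real result of [6] in dimensions 7 and 8.
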